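\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\hh}{\mathfrak h}
\DeclareMathOperator{\cf}{cff}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\begin{document}

\title[The range of the geometric genus]{The geometric genera of surface singularities with a given resolution graph have no gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 32S25; Secondary 14J17, 32S05, 32S30}
\keywords{Surface singularities, geometric genus, infinitesimal neighborhoods, Pinkham--Demazure divisors}

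\begin{abstract}
We prove that the geometric genera of the normal complex surface singularities with any given resolution graph form an interval of integers. This was known for trees of rational curves. The statement remains true when an arbitrary infinitesimal neighborhood of the exceptional curve is prescribed. We compute the lower end of the interval from that neighborhood, and we reach every intermediate value by a one-parameter deformation of the resolution. As an application, we find all geometric genera of singularities with star-shaped graph and given Pinkham--Demazure divisor.
\end{abstract}

\maketitle

\section{Introduction}

Let $(V,o)$ be a normal complex surface singularity, $X\to V$ a good resolution with exceptional curve $E$, and $\Gamma$ the resolution graph. The geometric genus $p_g=h^1(\cO_X)$ depends on the complex structure. As this structure varies with $\Gamma$ fixed, $p_g$ runs through a finite set $\cP(\Gamma)$. Much work has been devoted to bounds for this set. Here we ask which values lie between its extremes.

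\begin{prob}\label{pr:main}
\begin{enumerate}
\item Can $\cP(\Gamma)$ have gaps? Which of its elements are reached by small deformations of a given resolution?
\item Which values remain when a part of the complex structure is prescribed? In particular, which values occur for a star-shaped graph with a given Pinkham--Demazure divisor?
\end{enumerate}
\end{prob}

The geometric genus is at least the arithmetic genus $p_a(\Gamma)$ (\cite{Wag}), and it is upper semicontinuous in Laufer's deformations of $X$ which preserve $\Gamma$ (\cite{La-def}). Semicontinuity says nothing about the size of the jumps. In fact, gaps do occur if one allows only weighted homogeneous singularities (Example~\ref{e:2334}).

The closest earlier results concern the case in which $E$ is a tree of rational curves. In that case, Nagy and N\'emethi \cite{NN} used Abel maps to compute $p_g$, the Hilbert function and the maximal ideal cycle of a generic complex structure. Nagy studied structures which are generic relative to a subsingularity (\cite{N-rel}) and proved that $\cP(\Gamma)$ is an interval (\cite{N-val}). For star-shaped graphs, Tomari and Watanabe \cite{TW} showed that $p_g$ is at most that of the weighted homogeneous singularity with the same Pinkham--Demazure divisor. Okuma \cite{O} computed $\max\cP(\Gamma)$ for several classes of such graphs.

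We treat all graphs, so curves of positive genus and loops are allowed. For a cycle $Y\ge E$, let $\cP(Y)$ be the set of geometric genera of the resolutions with graph $\Gamma$ which contain the same complex space $Y$ (Definition~\ref{d:ext}). Write $p_a(B)=1-\chi(\cO_B)$ and
\[
\rho(Y)=\max_{B\ge E}\bigl\{p_a(B)+h^1(\cO_{Y-E}(-B))\bigr\}.
\]

\begin{thm}\label{t:A}
For every integer $p$ with $\rho(Y)\le p\le p_g(X)$, there is a one-parameter deformation $X_t$ of $X$ fixing $Y$ such that $p_g(X_t)=p$ for all $t\ne0$. The set $\cP(Y)$ is an interval of integers with minimum $\rho(Y)$, and $\cP(\Gamma)$ is an interval of integers with minimum $\rho(E)$.
\end{thm}

The number $\rho(E)$ is the arithmetic genus of $\Gamma$. We prove the corresponding statement for $h^1(\cO_X(-L))$ for every cycle $L\ge E$ (Theorem~\ref{t:main}). This also gives the Hilbert function and the maximal ideal cycle of a general resolution containing $Y$ (Corollary~\ref{c:gen}).

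We do not determine the upper end of these intervals in general. When the Pinkham--Demazure divisor $D$ is prescribed, the upper end is known, and we obtain the whole range. The notation is recalled in Section~\ref{s:star}.

\begin{thm}\label{t:B}
The geometric genera of the singularities with star-shaped graph and Pinkham--Demazure divisor $D$ are exactly the integers $\sum_{k\ge0}h^1(D_k)-\delta$, where
\[
0\le\delta\le\delta(D):=\min_{n\ge1}\Bigl\{\sum_{0<k<n}h^0(D_k)+\sum_{k>n}h^1(D_k)\Bigr\}.
\]
\end{thm}

The proof is elementary. We cut a bidisc out of $X$ and glue it back by a map chosen to destroy exactly one section of a sheaf on a cycle which carries all the first cohomology.

Section~\ref{s:pre} contains the lower bound and the gluing construction. Theorem~\ref{t:A} is proved in Section~\ref{s:int}. In Section~\ref{s:star} we prove Theorem~\ref{t:B} and give examples.

\section{Preliminaries}\label{s:pre}

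By a \emph{resolution} we mean the germ $X$ of a smooth complex surface along a compact connected curve $E=\sum E_i$ with simple normal crossings and negative definite intersection matrix. By Grauert's theorem \cite{Gr}, these are the good resolutions of normal surface germs. Cohomology on $X$ is computed on a small strongly pseudoconvex neighborhood of $E$.

\subsection{Cycles and cohomology}

An effective divisor supported on $E$ is called a \emph{cycle} and is also regarded as a complex subspace of $X$. Its coefficient at $E_i$ is denoted by $\cf_{E_i}$. We use the same letter for corresponding cycles on resolutions with the same graph. Put
\[
\chi(B)=\chi(\cO_B)=-B(B+K_X)/2.
\]
This number depends only on $\Gamma$. Since $H^0(\cO_X)\to H^0(\cO_E)=\C$ is surjective,
\begin{equation}\label{eq:pg}
p_g(X)=1-\chi(E)+h^1(\cO_X(-E)).
\end{equation}
For cycles $L$ and $A\le A'$, the restriction maps
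\[
H^1(\cO_X(-L))\to H^1(\cO_{A'}(-L))\to H^1(\cO_A(-L))
\]
are surjective.

Given $L$, choose a cycle $W>0$ with $(K_X+L+W)E_i\le0$ for all $i$. Recall the vanishing theorem: $H^1(\cO_X(K_X+F))=0$ if $FE_i\ge0$ for all $i$ (\cite{La-rat}). It gives
\begin{equation}\label{eq:W}
h^1(\cO_X(-L))=h^1(\cO_W(-L))
\end{equation}
for \emph{every} resolution with graph $\Gamma$. The sheaf $\cO_W(-L)$ is filtered by line bundles on the curves $E_i$ whose degrees depend only on $\Gamma$. Hence the number \eqref{eq:W} is bounded in terms of $\Gamma$ and $L$.

We use the following form of Grauert's semicontinuity theorem.

\begin{thm}[see {\cite[Chapter III]{BS}}]\label{t:sc}
Let $\cF_s$ be a flat family of coherent sheaves, with proper support, over a connected complex manifold $S$. Then $\chi(\cF_s)$ is constant, and each set $\{s\mid h^j(\cF_s)\ge r\}$ is a closed analytic subset of $S$. If $h^0(\cF_s)$ is constant, then every section of $\cF_{s_0}$ extends to the family over a neighborhood of $s_0$.
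\end{thm}

\subsection{Infinitesimal neighborhoods}

Fix a cycle $Y\ge E$ on $X$.

\begin{defn}\label{d:ext}
An \emph{extension} of $Y$ is a resolution $X'$ with graph $\Gamma$ such that the cycle $Y$ on $X'$ is isomorphic, as a complex space with labeled components, to the cycle $Y$ on $X$. A \emph{deformation of $X$ fixing $Y$} is a smooth family of resolutions $X_t$ over a disc $\Delta$, with $X_0=X$, in which the cycles $Y\subset X_t$ form the trivial family $Y\times\Delta$.
\end{defn}

For a cycle $L\ge E$, we set
\begin{align*}
\rho_L(Y)&=\max_{B\ge L}\bigl\{1-\chi(B)+h^1(\cO_{Y-E}(-B))\bigr\},\\
\mu_L(Y)&=\chi(L)-1+\rho_L(Y).
\end{align*}
Thus $\rho(Y)=\rho_E(Y)$. Taking $B=L$ shows that $\mu_L(Y)\ge0$.

\begin{lem}\label{l:low}
The maximum defining $\rho_L(Y)$ exists and is the same for all extensions of $Y$. Every extension $X'$ satisfies $h^1(\cO_{X'}(-L))\ge\mu_L(Y)$.
\end{lem}

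\begin{proof}
The subspace $A=Y-E$ of $Y$ is defined by the annihilator of the nilradical of $\cO_Y$. The line bundle $\cO_A(-E_i)$ is the tensor product of $\cO_A$ with the ideal of $E_i$ in $Y$. So all the sheaves $\cO_A(-B)$ are determined by $Y$.

Let $B\ge L$ and $Z=A+B-L$. On any extension we have the exact sequence
\begin{equation}\label{eq:seq}
0\to\cO_A(-B)\to\cO_Z(-L)\to\cO_{B-L}(-L)\to0,
\end{equation}
whose last term has Euler characteristic $\chi(B)-\chi(L)$. Therefore
\begin{equation}\label{eq:low}
\begin{split}
h^1(\cO_Z(-L))&\ge h^0(\cO_A(-B))-\chi(\cO_Z(-L))\\
&=h^1(\cO_A(-B))+\chi(L)-\chi(B).
\end{split}
\end{equation}
The left-hand side is at most $h^1(\cO_{X'}(-L))$. This proves both the existence of the maximum and the inequality.
\end{proof}

Note that \eqref{eq:low} holds for any cycle $A$. It is an equality if the first map of \eqref{eq:seq} is bijective on global sections.

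\subsection{Regluing}\label{ss:glue}

Changing a resolution by changing its transition functions is a classical method of Laufer (\cite{La-def}, \cite{La-taut}). We need only a special case.

For each $i$, fix coordinates $(x,z)$ near a closed disc $\{x=0,\ |z|\le2\}\subset E_i$ which meets no other component of $E$. Let
\[
\phi(x,z)=(xe^{g(x,z)},z),
\]
where $g$ is holomorphic near the annulus $\{x=0,\ 1\le|z|\le2\}$. Remove the part $\{|z|\le1\}$ of the chart from $X$, and attach a copy of $\{|z|<2\}$ along $\{1<|z|<2\}$ by means of $\phi$. After shrinking in the $x$-direction, we obtain a smooth surface $X_\phi$ containing $E$. A function on $X_\phi$ is a pair consisting of a function $f_0$ on the outer piece and a function $f_1$ on the inner piece such that
\begin{equation}\label{eq:glue}
f_1=f_0\circ\phi\qquad\text{for }1<|z|<2.
\end{equation}
Sections of $\cO_Z(-L)=\cO(-L)/\cO(-L-Z)$ are described in the same way.

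Since $e^{g(0,z)}$ has winding number zero, $E_i^2$ is unchanged. Hence $X_\phi$ is a resolution with graph $\Gamma$. If $g$ is divisible by $x^{y-1}$, where $y=\cf_{E_i}(Y)$, then $f\circ\phi\equiv f$ modulo $x^y$ for all $f$. In that case the space $Y$ is unchanged.

The inner piece provides a chart on $X_\phi$, so the operation can be repeated. Regluing $X_\phi$ by $\psi$ in this chart gives $X_{\phi\circ\psi}$. If the maps depend holomorphically on parameters, we get a smooth family of resolutions, and Theorem~\ref{t:sc} applies to the sheaves $\cO_Z(-L)$.

\begin{defn}\label{d:el}
Let $n\ge1$ and $k\ge\cf_{E_i}(Y)-1$. The \emph{elementary regluing of type $(i,n,k)$} with parameters $|t|<1/2$ and $|q|<1/2$ is the regluing in the $i$-th chart by
\[
\psi_{t,q}(x,z)=\Bigl(x\Bigl(1+\frac{t\,x^k}{z-q}\Bigr)^{1/n},\ z\Bigr),
\]
where the principal branch of the root is taken.
\end{defn}

An elementary regluing fixes $Y$, and it is trivial for $t=0$. When $k=0$, it changes the $n$-th power of the normal bundle of $E_i$ by a difference of two points. Prescribing a power of the normal bundle by extracting a root is the device used for Pinkham--Demazure divisors in \cite[\S3.3]{O}.

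\section{The interval theorem}\label{s:int}

Throughout this section, $Y\ge E$ and $L\ge E$ are cycles, and $W$ is as in \eqref{eq:W}. We abbreviate $h(X)=h^1(\cO_X(-L))$.

\subsection{Removing one section}

\begin{prop}\label{p:one}
Assume that $h(X)>\mu_L(Y)$. Then there are a cycle $0<Z\le W$, a type $(i,n,k)$ with $n+k<\cf_{E_i}(L+W)$, and a number $q$ with $|q|\le1/4$ having the following property. Let $X_t$ be the elementary regluing of this type with parameters $(t,q)$, and let $\cF_t$ be the sheaf $\cO_Z(-L)$ on $X_t$. Then
\[
h^1(\cF_0)=h(X),\qquad h^1(\cF_t)=h(X)-1\quad\text{for all small }t\ne0.
\]
\end{prop}

\begin{proof}
\emph{Step 1: the cycle and the type.}
Let $Z\le W$ be a minimal cycle with $h^1(\cO_Z(-L))=h(X)$; this is the analogue for $\cO_X(-L)$ of Reid's cohomological cycle (\cite[Chapter 4]{Re}). Since $h(X)>0$, we have $Z>0$.

Consider the cycles $B$ with $L\le B\le L+Z$ such that every global section of $\cF_0$ lies in the subsheaf $\cO_A(-B)$, where $A=L+Z-B$. The cycle $L$ is one of them. Choose a maximal one. Then \eqref{eq:low} is an equality:
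\[
h(X)=h^1(\cO_A(-B))+\chi(L)-\chi(B).
\]
If $A\le Y-E$, the right-hand side is at most $\mu_L(Y)$, contrary to the assumption. So there is an index $i$ with $\cf_{E_i}(A)\ge\cf_{E_i}(Y)\ge1$. Put
\[
n=\cf_{E_i}(B)\ge1,\qquad k=\cf_{E_i}(A)-1\ge\cf_{E_i}(Y)-1.
\]
Then $\cf_{E_i}(L+Z)=n+k+1$.

In the $i$-th chart, every $f\in H^0(\cF_0)$ has the form
\[f=x^nu_f(z)+O(x^{n+1})\pmod{x^{n+k+1}}.
\]
Here $u_f$ is the local expression of the image of $f$ in $H^0(\cO_{E_i}(-B))$. If all $u_f$ vanished identically, we could replace $B$ by $B+E_i$. So there is a section $f^*$ with $u_{f^*}\not\equiv0$.

\emph{Step 2: the point $q$.}
The kernel of $\cF_0\to\cO_{Z-E_i}(-L)$ is a line bundle $\cL$ on $E_i$, generated in the chart by $x^{n+k}$. By the minimality of $Z$, the map $H^1(\cL)\to H^1(\cF_0)$ is not zero. Choose a linear form on $H^1(\cF_0)$ whose pull-back to $H^1(\cL)$ is not zero. By Serre duality, this pull-back is the residue pairing with a non-zero section $\eta$ of $\omega_{E_i}\otimes\cL^{-1}$.

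Choose $q$ with $|q|\le1/4$, $u_{f^*}(q)\ne0$ and $\eta(q)\ne0$. The residue of $x^{n+k}\eta/(z-q)$ at $q$ is not zero. Hence the \v Cech class
\[
\xi=\Bigl[\frac{x^{n+k}}{z-q}\Bigr]\in H^1(\cF_0),
\]
taken with respect to the covering by the outer and the inner piece, is not zero.

\emph{Step 3: at most one section is lost.}
The substitution $\psi_{t,q}$ sends $x^n$ to $x^n+tx^{n+k}/(z-q)$. It fixes every multiple of $x^{n+1}$ modulo $x^{n+k+1}$. Therefore, for all $f\in H^0(\cF_0)$,
\begin{equation}\label{eq:sub}
f\circ\psi_{t,q}=f+t\,\frac{x^{n+k}u_f(z)}{z-q}\pmod{x^{n+k+1}}.
\end{equation}
If $u_f(q)=0$, the right-hand side is a section on the whole inner piece. By \eqref{eq:glue}, it defines a section of $\cF_t$ together with $f_0=f$. This gives an injective linear map from a hyperplane of $H^0(\cF_0)$ to $H^0(\cF_t)$. Thus $h^0(\cF_t)\ge h^0(\cF_0)-1$.

\emph{Step 4: at least one section is lost.}
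Suppose that $h^0(\cF_t)\ge h^0(\cF_0)$ for a sequence of non-zero $t$ tending to $0$. By Theorem~\ref{t:sc}, $h^0(\cF_t)$ is constant near $0$, and $f^*$ extends to a holomorphic family of sections $(f_0(t),f_1(t))$. Differentiate the relation $f_1(t)=f_0(t)\circ\psi_{t,q}$ at $t=0$. By \eqref{eq:sub},
\[
\dot f_1(0)-\dot f_0(0)=\frac{x^{n+k}u_{f^*}(z)}{z-q}.
\]
The left-hand side is a coboundary, while the right-hand side represents $u_{f^*}(q)\xi\ne0$. This is a contradiction.

Hence $h^0(\cF_t)=h^0(\cF_0)-1$ for all small $t\ne0$. The assertion follows because $\chi(\cF_t)$ is constant.
\end{proof}

\subsection{Deformations with prescribed cohomology}

The regluing just constructed need not lower $h(X)$, since the lost class may reappear on a larger cycle. We show that this can happen only a bounded number of times.

\begin{thm}\label{t:main}
Let $r$ be an integer with $\mu_L(Y)\le r\le h^1(\cO_X(-L))$. Then there is a deformation $X_t$ of $X$ fixing $Y$ such that $h^1(\cO_{X_t}(-L))=r$ for all $t\ne0$.
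\end{thm}

\begin{proof}
We may assume that $r<h(X)$. For a resolution $X'$ with graph $\Gamma$, set
\[
\Phi(X')=\sum_{0<C\le W}h^1(X',\cO_C(-L)).
\]
Let $X'$ be obtained from $X$ by finitely many elementary regluings, and suppose that $h(X')>r$. Apply Proposition~\ref{p:one} to $X'$. For small $t\ne0$, no term of $\Phi$ increases, by Theorem~\ref{t:sc}, and the term with $C=Z$ decreases. Thus $\Phi(X'_t)<\Phi(X')$. Moreover,
\[
h(X')-1=h^1(\cF_t)\le h(X'_t)\le h(X'),
\]
where the last inequality follows from \eqref{eq:W} and semicontinuity.

So each step lowers the non-negative integer $\Phi$, and it lowers $h$ by $0$ or $1$. Consequently, for every $\epsilon>0$, a sequence of at most $\Phi(X)$ elementary regluings, with parameters $|t_j|<\epsilon$ and $|q_j|\le1/4$, transforms $X$ into a resolution with $h=r$.

Only finitely many types occur in Proposition~\ref{p:one}. Hence one sequence of types, say of length $N$, works for arbitrarily small $\epsilon$. Performing these $N$ regluings with arbitrary parameters, we obtain a family $X_s$ fixing $Y$ over the polydisc
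\[
S=\{(t_1,q_1,\dots,t_N,q_N)\mid |t_j|<1/3,\ |q_j|<1/3\}.
\]
By \eqref{eq:W} and Theorem~\ref{t:sc}, the sets $S_j=\{s\mid h(X_s)\ge j\}$ are closed analytic subsets of $S$. Since the disc $|q|\le1/4$ is compact, the closure of $S_r\setminus S_{r+1}$ contains a point $s_0$ with $t_1=\dots=t_N=0$. We have $X_{s_0}=X$, so $s_0\in S_{r+1}$.

Some irreducible component of the germ $(S_r,s_0)$ is therefore not contained in $S_{r+1}$. It has positive dimension, and it contains an irreducible curve germ meeting $S_{r+1}$ only at $s_0$. The pull-back of the family to the normalization of this curve is the required deformation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:A}]
Take $L=E$. We have $1-\chi(E)+\mu_E(Y)=\rho(Y)$, so the first assertion follows from \eqref{eq:pg} and Theorem~\ref{t:main}. By Lemma~\ref{l:low}, every element of $\cP(Y)$ is at least $\rho(Y)$. Applying the first assertion to an extension of $Y$ with the largest geometric genus, we obtain the statement on $\cP(Y)$.

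Finally, $\rho(E)=\max_{B\ge E}p_a(B)$ depends only on $\Gamma$. Hence the intervals $\cP(E)$, for the various curves $E$ with graph $\Gamma$, have the same minimum. Their union $\cP(\Gamma)$ is therefore an interval with this minimum.
\end{proof}

\subsection{General extensions}

The \emph{Hilbert function} of $X$ is
\[
\hh(L)=\dim H^0(\cO_X)/H^0(\cO_X(-L)).
\]
The \emph{maximal ideal cycle} $M_X$ is the largest cycle $L$ with $\hh(L)=1$. For trees of rational curves and $Y=E$, the formulas below are due to Nagy and N\'emethi \cite{NN}.

\begin{cor}\label{c:gen}
The following hold.
\begin{enumerate}
\item For any finite set $\Lambda$ of cycles $L\ge E$, there is an extension of $Y$ with $p_g=\rho(Y)$ and
\[
\hh(L)=1+\rho(Y)-\rho_L(Y)\qquad(L\in\Lambda).
\]
\item Among the cycles $B$ at which the maximum $\rho(Y)$ is attained, there is a largest one, $B_0$. Every extension $X'$ with $p_g=\rho(Y)$ satisfies $M_{X'}\ge B_0$, and equality holds for some such $X'$.
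\end{enumerate}
\end{cor}

\begin{proof}
The cohomology sequence of $0\to\cO_X(-L)\to\cO_X\to\cO_L\to0$ gives
\begin{equation}\label{eq:hilb}
\hh(L)=\chi(L)+p_g-h^1(\cO_X(-L)).
\end{equation}

(1) Apply Theorem~\ref{t:main} with $r=\mu_L(Y)$ successively to the members of $\Lambda\cup\{E\}$. By semicontinuity and Lemma~\ref{l:low}, a minimum already attained is preserved by the later deformations if their parameters are small. Now use \eqref{eq:hilb}.

(2) Let $p_g(X')=\rho(Y)$, and let $B$ attain the maximum. Then $\rho_B(Y)=\rho(Y)$, so $\hh(B)\le1$ by \eqref{eq:hilb} and Lemma~\ref{l:low}. Thus $B\le M_{X'}$. In particular, there are only finitely many such $B$; let $B_0$ be a maximal one.

We have $\rho_{B_0+E_i}(Y)<\rho(Y)$ for every $i$. By (1), some extension $X'$ with $p_g=\rho(Y)$ has $\hh(B_0+E_i)\ge2$ for all $i$. For this extension $M_{X'}=B_0$. It follows that $B\le B_0$ for every $B$ attaining the maximum.
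\end{proof}

\section{Singularities with star-shaped graph}\label{s:star}

Assume that $E$ consists of a central curve $E_0$ and $m$ disjoint chains $E_{j,1},\dots,E_{j,s_j}$ of rational curves. Write $E_{j,l}^2=-c_{j,l}\le-2$. The $j$-th chain meets $E_0$ only at the point $P_j=E_0\cap E_{j,1}$. Let $\alpha_j/\beta_j$ be the Hirzebruch--Jung continued fraction with entries $c_{j,1},\dots,c_{j,s_j}$, and let $Q$ be a divisor of $\cO_{E_0}(-E_0)$. Put
\[
D=Q-\sum_j\frac{\beta_j}{\alpha_j}P_j,\qquad D_n=\lfloor nD\rfloor.
\]
The \emph{Pinkham--Demazure divisor} $D$ is considered up to linear equivalence. The pair $(E_0,D)$ determines $\Gamma$. We write $h^i(D_n)$ and $\chi(D_n)$ for the invariants of the line bundle $\cO_{E_0}(D_n)$.

\begin{thm}[Pinkham \cite{P}, Tomari--Watanabe {\cite[\S6]{TW}}]\label{t:TW}
The following hold.
\begin{enumerate}
\item For $n\ge0$, there is a smallest cycle $L_n$ with $\cf_{E_0}(L_n)=n$ and $L_nE_{j,l}\le0$ for all $j,l$. Its coefficient at $E_{j,1}$ is $\lceil n\beta_j/\alpha_j\rceil$, so that $\cO_{E_0}(-L_n)\cong\cO_{E_0}(D_n)$.
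\item We have $p_g(X)\le\sum_{k\ge0}h^1(D_k)$. Equality holds for the weighted homogeneous singularity with coordinate ring $\bigoplus_{k\ge0}H^0(D_k)$, whose Pinkham--Demazure divisor is $D$.
\end{enumerate}
\end{thm}

\subsection{The range for a given divisor}

We first compute $\rho(E+E_0)$.

\begin{lem}\label{l:chi}
Let $B$ be a cycle with $\cf_{E_0}(B)=n$, and put $e_j=\cf_{E_{j,1}}(B)-\cf_{E_{j,1}}(L_n)$. Then
\begin{enumerate}
\item $\chi(B)\ge\chi(L_n)+\sum_j\max\{e_j,0\}$;
\item $\chi(L_n)=\sum_{k=0}^{n-1}\chi(D_k)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $C$ be the coefficientwise minimum of $B$ and $L_n$, and let $F=B-C$. We first use Laufer's computation sequence (\cite{La-rat}). If $CE_{j,l}>0$, then $C+E_{j,l}\le L_n$ and $\chi(C+E_{j,l})\le\chi(C)$. Repeating this step, we arrive at $L_n$, by the minimality of $L_n$. Hence $\chi(C)\ge\chi(L_n)$.

The cycle $F$ is supported on the chains. On its support the coefficients of $C$ and $L_n$ agree, so $CF\le L_nF\le0$. Therefore
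\[
\chi(B)=\chi(C)+\chi(F)-CF\ge\chi(L_n)+\chi(F).
\]
Let $f_1,\dots,f_s$ be the coefficients of $F$ on the $j$-th chain, and set $f_0=f_{s+1}=0$. This chain contributes to $\chi(F)$ the amount
\[
\frac12\sum_{l=1}^s(c_{j,l}-2)f_l(f_l-1)+\frac12\sum_{l=0}^s(f_l-f_{l+1})^2
\ge\frac12\sum_{l=0}^s|f_l-f_{l+1}|\ge f_1.
\]
Since $f_1=\max\{e_j,0\}$, we obtain (1).

(2) We have $L_0=0$. Applying (1) to $L_n+E_0$ gives
\[
\chi(L_{n+1})\le\chi(L_n+E_0)=\chi(L_n)+\chi(D_n).
\]
Applying (1) to $B=L_{n+1}-E_0$ gives
\[
\chi(L_{n+1})=\chi(B)+\chi(D_n)-\sum_je_j\ge\chi(L_n)+\chi(D_n).
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:B}]
Let $X$ be any resolution with Pinkham--Demazure divisor $D$, and let $Y=E+E_0$. For $B\ge E$, in the notation of Lemma~\ref{l:chi}, we have
\[
h^1(\cO_{E_0}(-B))=h^1\Bigl(D_n-\sum_je_jP_j\Bigr)\le h^1(D_n)+\sum_j\max\{e_j,0\}.
\]
Also $L_n\ge E$ for $n\ge1$. By Lemma~\ref{l:chi}~(1), the maximum defining $\rho(Y)$ is thus attained at some $L_n$ with $n\ge1$. By Lemma~\ref{l:chi}~(2) and the equality $h^0(D_0)=1$,
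\[
\rho(Y)=\max_{n\ge1}\Bigl\{1-\sum_{k=0}^{n-1}\chi(D_k)+h^1(D_n)\Bigr\}
=\sum_{k\ge0}h^1(D_k)-\delta(D).
\]
Theorems~\ref{t:A} and~\ref{t:TW} now show that $p_g(X)$ lies in the stated range.

Conversely, let $X$ be the resolution of the weighted homogeneous singularity. The space $Y$ determines $E_0$, the points $P_j$ and the line bundle $\cO_{E_0}(-E_0)$. So a deformation fixing $Y$ preserves $D$. By Theorem~\ref{t:A}, such deformations realize every value in the range.
\end{proof}

The formula for $\delta(D)$ tells us exactly when the inequality of Tomari and Watanabe is forced to be an equality.

\begin{cor}\label{c:TW}
All singularities with Pinkham--Demazure divisor $D$ have the same geometric genus if and only if there are no integers $0<k<l$ with $h^0(D_k)\ne0$ and $h^1(D_l)\ne0$.
\end{cor}

\begin{proof}
If such integers exist, then every $n$ satisfies $k<n$ or $n<l$, so $\delta(D)>0$. Otherwise, the least $n>0$ with $h^0(D_n)\ne0$ shows that $\delta(D)=0$.
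\end{proof}

\subsection{Examples}

By Lemma~\ref{l:chi}, for a star-shaped graph we have
\begin{equation}\label{eq:min}
\min\cP(\Gamma)=\rho(E)=\max_{n\ge1}\Bigl\{1-\sum_{k=0}^{n-1}\chi(D_k)\Bigr\}.
\end{equation}
Hence $\cP(\Gamma)$ is known as soon as its maximum is. By \cite{O}, this applies to the graphs of hyperelliptic type, and to the graphs of Brieskorn complete intersections whose central curve has genus at most one.

\begin{ex}\label{e:plane}
Let $E=E_0$ be a smooth plane curve of degree $d=2e+1\ge5$, and let $D$ be a line section. The cone over $E$ has $p_g=\binom d3$. We have $h^0(D_k)=\binom{k+2}2$ for $0\le k<d$, and $h^1(D_k)=h^0((d-3-k)D)$. Therefore
\[
\delta(D)=\min_{1\le n\le d-3}\Bigl\{\binom{n+2}3-1+\binom{d-1-n}3\Bigr\}=2\binom{e+1}3-1.
\]
So the singularities with this exceptional curve and this normal bundle have exactly $2\binom{e+1}3$ different geometric genera. For the quintic they are $9$ and $10$.
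\end{ex}

\begin{ex}\label{e:2334}
Let $E_0$ have genus two and $E_0^2=-2$, and let there be three chains, each consisting of one $(-2)$-curve. This is the graph $\Gamma(2,3,3,4)$ of \cite[\S4]{O}, where the minimum $5$ and the maximum $10$ of $\cP(\Gamma)$ are found. By Theorem~\ref{t:A},
\[
\cP(\Gamma)=\{5,6,7,8,9,10\}.
\]

We claim that no weighted homogeneous singularity realizes the value $9$. The degrees of $D_1,\dots,D_7$ are $-1,1,0,2,1,3,2$, and $\deg D_k\ge3$ for $k\ge8$. Thus
\[
\sum_{k\ge0}h^1(D_k)=5+\epsilon_2+\epsilon_3+\epsilon_4+\epsilon_5+\epsilon_7,
\]
where $\epsilon_k=h^0(D_k)$ for $k=2,3,5$, and $\epsilon_k=h^1(D_k)$ for $k=4,7$. Each $\epsilon_k$ is $0$ or $1$. Moreover, $D_5=D_2+D_3$ and $D_7=D_4+D_3$.

If $\epsilon_3=1$, then $D_3\sim0$, so $\epsilon_2=\epsilon_5$ and $\epsilon_4=\epsilon_7$, and the total is even. If $\epsilon_3=0$, then $D_4$ and $D_7$ are not both canonical, and the total is at most $8$. This proves the claim.

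For a divisor $D$ with all $\epsilon_k=1$, one finds $\delta(D)=4$. Hence deformations of that one weighted homogeneous resolution which preserve $D$ already give the values $6,7,8,9,10$.
\end{ex}

\end{document}
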